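\documentclass[12pt,3p,preprint,sort&compress]{elsarticle}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{\text{Br}}

\begin{document}

\title{Constraints on light scalars from NA62 control regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We point out that the control regions of the NA62 measurement of $K^+\to\pi^+\nu\bar\nu$ are sensitive to light scalars near the neutral pion mass, where searches for $K^+\to\pi^+X$ have a gap. The signal efficiency can be obtained analytically from the published Standard Model yields. For masses of 110--122\,MeV and 145--150\,MeV, the counts of 2016--2017 give $\Br(K^+\to\pi^+X)<(1.2\text{--}2.8)\times10^{-10}$ at 90\% CL for any $X$ that escapes detection. This is three to eight times below the bound from $\pi^0\to\text{invisible}$. For a scalar mixed with the Higgs boson, we combine these counts with the published recast of T2K data and exclude mixing angles above $(2.1\text{--}2.3)\times10^{-4}$ in both intervals. The limit on the squared mixing is two to three times below that of PS191 and 10--30\% below that of T2K, the strongest so far. We claim no improvement between the two intervals.
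\end{abstract}

\maketitle

{\bf 1.}
Particles much lighter than the $W$ boson may have escaped notice if their couplings to the Standard Model (SM) are small enough. A real gauge-singlet scalar $\phi$ is the simplest example. It has renormalizable interactions with the Higgs doublet $H$\,\cite{Patt},
\begin{equation}
{\cal L}=\mu\,\phi\,H^\dagger H+\frac{\beta}{2}\,\phi^2H^\dagger H\,,
\end{equation}
and it can drive inflation\,\cite{BG} or connect the SM to dark matter\,\cite{Krnjaic}. After electroweak symmetry breaking it mixes with the Higgs boson by an angle $\theta$. In the minimal model, $\theta$ and the mass $m_\phi$ fix both the production and the decay rates.

Below the dimuon threshold, the most sensitive probe is $K^+\to\pi^+X$ with $X$ unobserved\,\cite{E949,NA62X}. Near the pion mass this signal is hidden by $K^+\to\pi^+\pi^0$\,\cite{Fuyuto}, so the NA62 search\,\cite{NA62X} omits masses between 110 and 150\,MeV. The bound used inside this gap (see e.g.\,\cite{DiLuzio}) comes from $\Br(\pi^0\to\text{invisible})<4.4\times10^{-9}$\,\cite{NA62pi0}. It is strongest at the pion mass, where it gives
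\begin{equation}
\label{old}
\Br(K^+\to\pi^+X)<9.1\times10^{-10}\,.
\end{equation}
At the same mass KOTO finds $\Br(K_L\to\pi^0X)<1.6\times10^{-9}$\,\cite{KOTO}.

For the minimal model, searches for $\phi\to e^+e^-$ in neutrino beams have done better. Gorbunov, Krasnov and Suvorov\,\cite{GKS} showed that PS191 disfavors $\theta>4\times10^{-4}$ at 100--150\,MeV, with a reach down to $\theta^2\sim10^{-7}$. MicroBooNE later obtained $\theta<3.19\times10^{-4}$ at 125\,MeV and $\theta<2.79\times10^{-4}$ at 150\,MeV, both at 95\% CL\,\cite{MicroBooNE}. The strongest value known to us is due to Arg\"uelles, Foppiani and Hostert\,\cite{AFH}. They recast the T2K search for heavy neutrinos\,\cite{T2K} and found, at 90\% CL,
\begin{equation}
\label{T2K150}
\theta<2.3\times10^{-4}\qquad\text{at}\quad m_\phi=150\,\text{MeV}\,.
\end{equation}
The same T2K data are applied to scalars in Ref.\,\cite{BHK}.

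{\bf 2.}
In this letter we use NA62 data that lie inside the gap and, to our knowledge, have not been used to constrain new particles. Earlier interpretations of the $K^+\to\pi^+\nu\bar\nu$ analysis, by the collaboration\,\cite{NA62X17,NA62X} and by others\,\cite{Guadagnoli}, rely on its signal regions.

NA62 observes kaons of momentum $P_K=75$\,GeV decaying in flight. In 2016 and 2017 it selected events with one $\pi^+$ of momentum 15--35\,GeV and no other activity\,\cite{NA6216,NA6217}. The events are sorted by the squared missing mass $m^2_{\rm miss}$, whose resolution is $10^{-3}$\,GeV$^2$ at the $\pi^0$ peak. Two signal regions, R1 and R2, are separated from this peak by two control regions, CR1 and CR2; see Tab.\,\ref{tab:data}. The signal regions are subject to extra cuts on two alternative estimates of the missing mass.

\begin{table}[!ht]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
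data & region & $m^2_{\rm miss}$, GeV$^2$ & expected $\pi^+\pi^0$ & observed\\
\hline
2017 & CR1 & 0.010--0.015 & $2.6\pm0.3$ & 2\\
2017 & CR2 & 0.021--0.026 & $5.2\pm0.6$ & 5\\
2016 & CR1 and CR2 & both intervals & $1.46\pm0.17$ & 1\\
\hline\hline
data & region & $m^2_{\rm miss}$, GeV$^2$ & \multicolumn{2}{c}{expected SM $\pi^+\nu\bar\nu$}\\
\hline
2017 & R1 & 0--0.010 & \multicolumn{2}{c}{0.55}\\
2017 & R2 & 0.026--0.068 & \multicolumn{2}{c}{1.61}\\
2016 & R1 and R2 & both intervals & \multicolumn{2}{c}{0.267}\\
\hline
\end{tabular}
\caption{Published NA62 inputs. The 2017 entries are from Table 7 of Ref.\,\cite{NA6217} and Table 1 of Ref.\,\cite{NA62X17}. The 2016 entries are from Ref.\,\cite{NA6216}. The SM yields refer to a branching ratio $B_0=8.4\times10^{-11}$.}
\label{tab:data}
\end{table}

CR1 covers missing masses of 100--122.5\,MeV, and CR2 covers 144.9--161\,MeV. Each is five times wider than the resolution, so it can contain nearly all of a two-body peak. Events in these regions pass the full photon veto, and only a few remain.

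NA62 predicts the background by multiplying the number of events left in the $\pi^0$ peak by a tail fraction. That fraction is measured with events in which both photons are detected, so an escaping scalar cannot affect it.

We add the 2016 sample, which is quoted for both control regions together, to each 2017 sample. With errors added linearly, the observed counts $n$ and backgrounds $b$ are
\begin{equation}
\label{counts}
\text{CR1:}\quad n=3,\;\; b=4.06\pm0.47\,;\qquad
\text{CR2:}\quad n=6,\;\; b=6.66\pm0.77\,.
\end{equation}
Only one of the two is used at any given mass, so no event is counted twice.

{\bf 3.}
Kaons produce the scalar through the $s\to d$ loop, with branching ratios\,\cite{LS,BG,GKS}
\begin{equation}
\label{Br}
\Br(K^+\to\pi^+\phi)=1.6\times10^{-3}\,\frac{2p}{m_K}\,\theta^2\,,\qquad
\Br(K_L\to\pi^0\phi)=5.7\times10^{-3}\,\frac{2p}{m_K}\,\theta^2\,.
\end{equation}
We keep the coefficients of Ref.\,\cite{GKS}. Here $p=p(m_\phi^2)$, where
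\begin{equation}
p(q^2)=\sqrt{E^2-m_\pi^2}\,,\qquad E=\frac{m_K^2+m_\pi^2-q^2}{2m_K}
\end{equation}
are the momentum and energy, in the kaon rest frame, of a pion recoiling against squared mass $q^2$.

In our mass range the dominant decay is to electrons,
\begin{equation}
\label{width}
\Gamma(\phi\to e^+e^-)\simeq\frac{G_Fm_e^2m_\phi}{4\sqrt2\,\pi}\,\theta^2\,,\qquad
c\tau_\phi\simeq\frac{7.7\,\text{mm}}{\theta^2}\;\frac{150\,\text{MeV}}{m_\phi}\,.
\end{equation}
In a selected event the scalar carries at least 40\,GeV, so its decay length is at least about $2\,\text{m}/\theta^2$. The apparatus ends within about 150\,m of the vertex. For $\theta<10^{-2}$, fewer than 1\% of the scalars therefore decay inside it, and we treat $\phi$ as invisible.

{\bf 4.}
To find the number of signal events we need the efficiency in the control regions. It can be extracted from the SM yields in Tab.\,\ref{tab:data} without simulating the detector.

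The kaon has no spin. At fixed $q^2$, the pion is thus emitted isotropically with momentum $p(q^2)$, whatever the invisible system is. The detector cannot distinguish $K^+\to\pi^+X$ from $K^+\to\pi^+\nu\bar\nu$ at $q^2=m_X^2$. One function $a(q^2)$ then gives, for both decays, the number of selected events per unit branching ratio before any cut on the missing mass.

Most of its dependence on $q^2$ is kinematic. In the laboratory, the pion energy is uniformly distributed over an interval of length $2pP_K/m_K$. For all $0\le q^2\le0.068$\,GeV$^2$ this interval contains the range 9--51\,GeV. The momentum cut therefore retains a fraction proportional to $1/p$, and we write
\begin{equation}
\label{a}
a(q^2)=\frac{c(q^2)}{p(q^2)}\,.
\end{equation}
The retained pions have the same energy distribution for all these $q^2$. Hence $c$ depends on $q^2$ only through the emission angle $\alpha$, given by
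\begin{equation}
P_KP_\pi\,\alpha^2\simeq m_K^2\left(1-\frac{P_\pi}{P_K}\right)+m_\pi^2\left(1-\frac{P_K}{P_\pi}\right)-q^2\,,
\end{equation}
where $P_\pi$ is the pion momentum in the laboratory. At $P_\pi=25$\,GeV, the centers of R1, CR1, CR2 and R2 correspond to $\alpha=8.0$, 7.7, 7.3 and 6.4\,mrad. The control regions are closely bracketed by the signal regions.

The SM spectrum is
\begin{equation}
\frac{d\,\Br}{dq^2}=\frac{B_0}{I}\,p^3f_+^2\,,\qquad
I=\int_0^{(m_K-m_\pi)^2}\!\!p^3f_+^2\,dq^2=5.66\times10^{-4}\,\text{GeV}^5,
\end{equation}
with the form factor $f_+=1+0.03\,q^2/m_\pi^2$\,\cite{PDG}. By eq.\,\eqref{a}, the SM yield in region $i$ would be $B_0\,\bar c_i\,w_i$ in the absence of smearing and extra cuts. Here $\bar c_i$ is the average of $c$ over the region with weight $p^2f_+^2$, and
\begin{equation}
w_i=\frac1I\int_{{\rm R}i}p^2f_+^2\,dq^2\,,\qquad w_1=0.878\,\text{GeV}^{-1},\quad w_2=2.428\,\text{GeV}^{-1}.
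\end{equation}
Simpson's rule with seven points for $I$ and three for each $w_i$ gives these values.

Smearing moves equal numbers of events in both directions across an edge, to first order in the resolution. The exception is the edge at $q^2=0$, where R1 only loses events. The extra cuts also only remove events. The 2017 yields therefore imply
\begin{equation}
\bar c_1\ge\frac{0.55}{B_0w_1}=7.5\times10^9\,\text{GeV}\,,\qquad
\bar c_2\ge\frac{1.61}{B_0w_2}=7.9\times10^9\,\text{GeV}\,.
\end{equation}
The two values differ by less than 6\%. For a resolution $\sigma$, the loss at $q^2=0$ is a fraction $\sigma/(\sqrt{2\pi}\times0.01\,\text{GeV}^2)\simeq4\%$ of R1, which explains most of the difference.

We accordingly take $c$ to be constant across the control regions. This interpolation is our main approximation. It gives $c=7.8\times10^9$\,GeV for 2017, and for both years together
\begin{equation}
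\label{C}
C=\frac{0.55+1.61+0.267}{B_0\,(w_1+w_2)}=8.74\times10^9\,\text{GeV}\,.
\end{equation}
The value is conservative because it includes losses from cuts that apply only to the signal regions.

The normalization can be tested against the full NA62 analysis of the 2017 data. Away from the two candidates at 196 and 252\,MeV, the limit in R2 should be $2.3/a$. Eq.\,\eqref{a} gives $5.5\times10^{-11}$ at 180\,MeV and $4.8\times10^{-11}$ at 230\,MeV. NA62 reports $5\times10^{-11}$ as its strongest limit in this range\,\cite{NA62X17}.

Following Ref.\,\cite{NA62X17}, we describe the signal peak by a Gaussian. The fraction inside a control region $(q_-^2,q_+^2)$ is
\begin{equation}
\eta=\Phi\!\left(\frac{q_+^2-m_X^2}{\sigma}\right)-\Phi\!\left(\frac{q_-^2-m_X^2}{\sigma}\right),
\end{equation}
where $\Phi$ is the standard normal distribution function. We use $\sigma=1.1\times10^{-3}$\,GeV$^2$, the resolution enlarged by its 10\% uncertainty. All the peaks we consider lie inside the control regions, so this choice lowers $\eta$.

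The expected signal is
\begin{equation}
\label{signal}
s=\kappa\,\frac{C\,\eta}{p}\;\Br(K^+\to\pi^+X)\,,\qquad \kappa=0.85\,.
\end{equation}
The safety factor $\kappa$ sets aside 10\% for the uncertainties discussed below. It sets aside another 5\% for non-Gaussian tails; for comparison, wrong kaon--pion associations occur at the level of 1--4\%\,\cite{NA62X17}. For the Higgs-mixed scalar, $p$ cancels between eqs.\,\eqref{Br} and \eqref{signal}, leaving
\begin{equation}
\label{stheta}
s=4.82\times10^7\,\eta\,\theta^2\,.
\end{equation}

{\bf 5.}
We set limits with the CL$_s$ method\,\cite{Read}. For a single count, a signal is excluded at 90\% CL if
\begin{equation}
\label{CLs}
R(s)\equiv\frac{F_n(b+s)}{F_n(b)}<0.1\,,\qquad F_n(x)=e^{-x}\sum_{k=0}^n\frac{x^k}{k!}\,.
\end{equation}
For the counts \eqref{counts}, one has $F_3(4.06)=0.422$ and $F_3(8.01)=0.042$ in CR1, and $F_6(6.66)=0.501$ and $F_6(11.84)=0.050$ in CR2. Thus
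\begin{equation}
\label{sup}
s<3.95\quad\text{(CR1)}\,,\qquad s<5.18\quad\text{(CR2)}\,.
\end{equation}

Uncertainties in $b$ and $C$ affect these limits only at second order\,\cite{CH}. If the mean $x=b+s$ has variance $v$, averaging replaces $F_n$ by $F_n+vF_n''/2$. Since $F_n'=-e^{-x}x^n/n!$, we have $F_n''=-(1-n/x)F_n'$, and the limit increases by
\begin{equation}
\delta s=\frac v2\left(1-\frac nx\right).
\end{equation}
Averaging the denominator of $R$ acts in the opposite direction because $n<b$, and we ignore it. We assign 20\% to $C$, twice the NA62 uncertainty\,\cite{NA62X17}, to allow for our interpolation. Then $v=(0.2s)^2+(\delta b)^2$ gives $\delta s/s=7\%$ in CR1 and 8\% in CR2. Both are covered by $\kappa$.

A signal would also leak into the $\pi^0$ peak and slightly raise the background estimate. With a $\pi^0$ veto inefficiency of $1.3\times10^{-8}$\,\cite{NA62X17}, eq.\,\eqref{a} implies at least about 100 peak events in 2017. Each tail fraction is then at most about 5\%. For $\eta>1/2$, the resulting shift of $b$ is at most about 0.3 events. It is offset by the roughly 0.3 SM $K^+\to\pi^+\nu\bar\nu$ events in each control region, which we do not subtract.

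Eqs.\,\eqref{signal}, \eqref{stheta} and \eqref{sup} give the fourth and fifth columns of Tab.\,\ref{tab:limits}.

\begin{table}[!ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
\hline
 & & & limit on & \multicolumn{3}{c}{limit on $\theta\times10^4$}\\
mass, MeV & $p$, MeV & $\eta$ & $\Br\times10^{10}$ & NA62 CR & T2K & combined\\
\hline
110 & 212.6 & 0.968 & {\bf 1.2} & 2.9 & 2.64 & {\bf 2.20}\\
115 & 211.2 & 0.945 & {\bf 1.2} & 2.9 & 2.59 & {\bf 2.18}\\
118 & 210.4 & 0.836 & {\bf 1.3} & 3.1 & 2.56 & {\bf 2.20}\\
120 & 209.8 & 0.707 & {\bf 1.6} & 3.4 & 2.54 & {\bf 2.25}\\
122 & 209.2 & 0.542 & {\bf 2.1} & 3.9 & 2.52 & {\bf 2.30}\\
\hline
145 & 201.7 & 0.509 & {\bf 2.8} & 4.6 & 2.33 & {\bf 2.22}\\
147 & 201.0 & 0.710 & {\bf 2.0} & 3.9 & 2.32 & {\bf 2.16}\\
150 & 199.9 & 0.913 & {\bf 1.5} & 3.4 & 2.30 & {\bf 2.10}\\
\hline
\end{tabular}
\caption{Upper limits at 90\% CL. The limits on $\Br(K^+\to\pi^+X)$ and the column ``NA62 CR'' use only the data of Tab.\,\ref{tab:data}. The column ``T2K'' is the published bound \eqref{T2K150}, continued in mass by eq.\,\eqref{t}. The last column follows from eq.\,\eqref{comb}. A third digit is kept to make the arithmetic easier to check.}
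\label{tab:limits}
\end{table}

The limits on the branching ratio are three to eight times below the best value \eqref{old} of the existing bound. They hold for a particle of any spin that leaves the detector unseen.

The NA62 limits on $\theta$ remain valid if the scalar decays mostly into dark particles, in which case PS191, MicroBooNE and T2K lose their sensitivity. For such models, eq.\,\eqref{Br} turns the KOTO result at the pion mass into $\theta<5.8\times10^{-4}$. Our limit on $\theta^2$ is up to four times below that value.

In the minimal model, CR1 alone is about as restrictive as MicroBooNE and slightly weaker than the T2K recast. The NA62 and T2K data are independent, so we combine them. T2K observed no events, and Ref.\,\cite{AFH} neglects its background. We therefore associate eq.\,\eqref{T2K150} with $\ln10$ expected decays.

To continue that result in mass, we follow Ref.\,\cite{AFH} in rescaling a fixed spectrum by the production branching ratio, and we hold the efficiency constant. The flux is then proportional to $p\,\theta^2$. The decay probability is proportional to $m_\phi\Gamma\propto m_\phi^2\theta^2$. The expected T2K signal is
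\begin{equation}
\label{t}
t=\ln10\;\left(\frac{\theta}{2.3\times10^{-4}}\right)^{\!4}\left(\frac{m_\phi}{150\,\text{MeV}}\right)^{\!2}\frac{p}{199.9\,\text{MeV}}\,.
\end{equation}

Now order the joint outcomes by their likelihood ratio. With the T2K background neglected, any outcome with a T2K event is more signal-like than any outcome without one. The outcomes that are no more signal-like than the observed one thus have no T2K event and at most $n$ NA62 events. Their probability is $e^{-t}F_n(b+s)$ with a signal and $F_n(b)$ without it. The combined exclusion condition is
\begin{equation}
\label{comb}
e^{-t}\,R(s)<0.1\,.
\end{equation}
Both factors are below one, so the combination is stronger than either input.

For example, at 115\,MeV and $\theta^2=4.74\times10^{-8}$ we find $s=2.16$, $R=0.315$ and $t=1.15$. At 150\,MeV and $\theta^2=4.40\times10^{-8}$ we find $s=1.94$, $R=0.491$ and $t=1.59$. In both cases $e^{-t}R=0.10$, so
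\begin{equation}
\label{main}
\theta<2.2\times10^{-4}\quad(m_\phi=115\,\text{MeV})\,,\qquad
\theta<2.1\times10^{-4}\quad(m_\phi=150\,\text{MeV})\,.
\end{equation}
The second value needs no continuation in mass and directly improves on eq.\,\eqref{T2K150}.

The combination inherits the uncertainty of the T2K recast, but depends on it only weakly. If the true yield at 115\,MeV were half of eq.\,\eqref{t}, the T2K limit would relax to $3.1\times10^{-4}$ and the combined limit to $2.4\times10^{-4}$.

{\bf 6.}
In summary, the NA62 control regions constrain light scalars at 110--122\,MeV and 145--150\,MeV, which is about 40\% of the pion gap. There they give $\Br(K^+\to\pi^+X)<(1.2\text{--}2.8)\times10^{-10}$. Together with T2K they exclude $\theta^2>(4.4\text{--}5.3)\times10^{-8}$ in the minimal model. The gain is large for the branching ratio and moderate for the minimal model. The center of the gap and the region above the dimuon threshold are not improved.

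Our result is a reinterpretation of published counts. It assumes that the efficiency interpolates smoothly between R1 and R2, and that the selection was not retuned after the control regions were unmasked. The collaboration could check both points directly.

The limits can be strengthened with data already analyzed. The control-region counts for 2018 and 2021--2022 are displayed in figures\,\cite{NA6218,NA6222}, from which we have not extracted them. NA62 reports agreement with the background in both periods, with no single-region $p$-value below 0.24 in the latter. The whole 2016--2024 sample corresponds to about 43 expected SM events\,\cite{NA6218,NA6222,NA6224}, against the 2.4 used here. If the background grows in proportion and no excess appears, square-root scaling suggests a reach near $\Br\simeq3\times10^{-11}$ and $\theta\simeq1.5\times10^{-4}$ at 110--115\,MeV from NA62 alone. These last two numbers are projections and not limits.

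\end{document}
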